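\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\N{\mathcal{N}_d}
\def\R{\mathfrak{R}}
\def\x{\mathbf{x}}
\def\SO{\mathrm{SO}^+(1,d)}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title{Emergence of Isotropic Space-Time from a Classical Homogeneous Causal Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Ariano and Tosini derived digital Lorentz transformations by counting events on a homogeneous causal network in $1+1$ dimensions. They argued that in higher dimensions isotropy requires a quantum network. We show that a classical network suffices, in every space dimension $d\ge2$. All its events are equivalent, each has two inputs and two outputs, and no link is redundant. The events are partitioned into inertial frames. Between any two frames the causal order agrees with that of Minkowski space up to a bounded delay, independent of distance and direction. The Einstein protocol therefore gives the Pythagorean theorem and the Lorentz transformations up to a bounded number of clock ticks, with no rescaling factor. The longest chain between two events measures their proper time, with an error that is logarithmic at any fixed speed. Both estimates are sharp for this network. Fritz's no-go theorem does not apply because the network is homogeneous without being periodic: it grows exponentially, and a bounded region of space-time contains events of infinitely many frames. We prove that exponential growth is necessary for any covariant homogeneous network of finite valence whose chains measure proper time.
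\end{abstract}
\maketitle

\section{Introduction}

An observer who lives inside a causal network can do two things: count the ticks of a clock, and exchange signals with other events. Any geometry attributed to the network has to come from these operations. If the network also expresses a single physical law, its connections should look the same from every event. It is natural to ask whether a network with this property can present Minkowski space-time to its observers.

D'Ariano and Tosini \cite{DT} answered this question in $1+1$ dimensions. On the square lattice they set up coordinates by the Einstein protocol, and obtained the Lorentz transformations multiplied by a factor $\chi$ that depends on the two clocks. In higher dimensions they met Weyl's tile argument \cite{Weyl}, in the form of Fritz's theorem that the velocities attainable on a periodic graph fill a polytope \cite{Fritz}. They concluded that a homogeneous network can be isotropic only if it is quantum. Much later work has taken the quantum route \cite{DP,AFF,BDP}.

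On the classical side, the known approaches to isotropy do not keep a homogeneous graph of finite valence. In causal set theory \cite{BLMS} longest chains measure proper time \cite{BG}, but the events are random, and no graph of finite valence can be attached to them covariantly \cite{BHS}; see also \cite{Hoss}. Point sets with a discrete Lorentz symmetry go back to Schild \cite{Schild} and Hill \cite{Hill}, and now include space-time quasicrystals \cite{BM}. Euclidean distance can be approximated by inhomogeneous or weighted graphs \cite{RS,BI,PT}.

The closest earlier construction is Leuenberger's \cite{Leu}. He interlaces copies of a four-dimensional lattice through the boost of Doppler factor $2$, and lets the resulting Wigner rotations produce isotropy. We use the same boost, and the idea of repeated rational boosts between lattices with a common sublattice is his. His graphs form a family indexed by a size parameter $n$. Homogeneity is not imposed, since interlaced lattices share only some of their vertices. The speed of light and the proper time are recovered approximately. In the planar version, for instance, the expected relative error at distance $D$ is bounded by $O(n^{-2}+n/D)$.

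In this paper we give, for each $d\ge2$, one network that is exactly homogeneous and has the same valence as the square lattice. We compare its causal order and its chain lengths with Minkowski geometry for every pair of events, with worst-case additive errors. The light cone is round up to a bounded delay, and chains give the proper time up to a logarithm. The Einstein protocol then yields the Lorentz transformations in $d+1$ dimensions, and the factor $\chi$ disappears. The light cone and the Lorentz transformations are obtained by elementary arguments. The logarithmic bound uses an expansion theorem of Boutonnet, Ioana and Salehi Golsefidy \cite{BISG}.

We will also see what this costs. An event of the network carries a set of axes as well as a position, and space-time is filled once by each of infinitely many frames. We show that this infinite density, and the exponential growth of the network, are forced under natural covariance assumptions.

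\section{Setting up the network and its frames}

A \emph{causal network} is a directed graph without directed cycles. It is \emph{homogeneous} if its automorphisms act transitively on the events. A \emph{chain} is a directed path, and a link is \emph{redundant} if a longer chain joins its ends. We write $p\prec q$ if a nonempty chain leads from $p$ to $q$. The number of links of a longest chain from $p$ to $q$ is $L(p,q)$, with $L(p,p)=0$ and $L=-\infty$ if there is no chain.

Fix $d\ge2$. Vectors are written $y=(t,\x)$ in the basis $e_0,\dots,e_d$, and $\ip{y}{y'}=tt'-\x\cdot\x'$. We use the norm and the \emph{lag}
\begin{equation}
\|y\|=|t|+|\x|,\qquad \delta(y)=t-|\x|.
\end{equation}
The future cone is $K=\{\delta\ge0\}$, and $y\le y'$ means $y'-y\in K$. On $K$ the proper time $\tau(y)=\sqrt{\ip yy}$ satisfies
\begin{equation}\label{tau}
\tau(y)^2=\delta(y)\|y\|,\qquad \tau(y+y')\ge\tau(y)+\tau(y').
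\end{equation}
For all vectors, $\delta(y+z)\ge\delta(y)-\|z\|$ and $z\le\|z\|e_0$. Our Lorentz transformations are orthochronous, so they preserve $\le$. The operator norm $\|\gamma\|=\|\gamma^{-1}\|$ is the Doppler factor of $\gamma$. Unless stated otherwise, $c$ denotes positive constants that depend only on $d$.

Let $A$ permute the space axes cyclically with one change of sign, and let $B$ be the boost of velocity $3/5$ along the first axis:
\begin{align}
&Ae_0=e_0,\quad Ae_i=e_{i+1}\ (1\le i<d),\quad Ae_d=-e_1,\nonumber\\
&Be_0=\tfrac14(5e_0+3e_1),\qquad Be_1=\tfrac14(3e_0+5e_1),
\end{align}
with $Be_i=e_i$ for $i\ge2$. Then $\|A\|=1$ and $\|B\|=2$. Since $A^d$ is the space inversion, $A^{-1}=A^{2d-1}$ and $B^{-1}=A^dBA^d$. Hence every element of the group $\Gamma$ generated by $A$ and $B$ is a \emph{positive word}, that is, a product of generators without inverses. In particular $\Gamma$ contains the boosts $B_i=A^{i-1}BA^{1-i}$ along all the axes.

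Poincar\'e transformations are pairs with product $(y,\gamma)(y',\gamma')=(y+\gamma y',\gamma\gamma')$, and $T_y=(y,1)$ is a translation. Put
\begin{equation}
a=(e_0,A),\qquad b=(e_0,B),
\end{equation}
and let $G$ be the group they generate. The network $\N$ has the elements of $G$ as its events, and the links
\begin{equation}
p\longrightarrow pa,\qquad p\longrightarrow pb .
\end{equation}
Along either link one waits a unit of proper time. After an $a$-link the axes are relabeled, and after a $b$-link they are boosted. Each event has two inputs and two outputs. Left multiplication by $G$ preserves the links, so $\N$ is homogeneous.

Let $y(p,q)$ be the translation part of $p^{-1}q$. This is the position of $q$ in the axes of $p$. For a chain of $m$ links from $p$ to $q$,
\begin{equation}\label{chain}
y(p,q)=\sum_{i=0}^{m-1}\gamma_ie_0,
\end{equation}
where $\gamma_i$ is the Lorentz part of the first $i$ letters. Each term is a future unit vector, so by (\ref{tau})
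\begin{equation}\label{upper}
L(p,q)\le\tau(y(p,q))\qquad\text{whenever }p\prec q.
\end{equation}
It follows that there are no directed cycles and no redundant links, and that only finitely many events lie between two given ones.

The source of isotropy is the following fact.

\begin{lemma}\label{dense}
The group $\Gamma_0=\Gamma\cap\SO$ is dense in $\SO$.
\end{lemma}

\begin{proof}
For $i\ne j$ the boosts $B_i,B_j$ lie in a copy of $\mathrm{SO}^+(1,2)$. They lift to $\mathrm{SL}_2(\mathbb R)$ as $e^{\theta\sigma_3}$ and $e^{\theta\sigma_1}$, where $\sigma_1,\sigma_3$ are Pauli matrices and $2\theta=\log2$. Thus $\sinh^2\theta=1/8$, and the commutator of the lifts has trace $2-4\sinh^4\theta=31/16$. The commutator is therefore a rotation of the hyperbolic plane about some point $P$. Its order is infinite, because $31/16$ is not an algebraic integer.

The closure of $\Gamma_0$ then contains all rotations about $P$, and all rotations about $B_iP\ne P$. Their generators generate the Lie algebra $\mathfrak{sl}_2(\mathbb R)$, whose two-dimensional subalgebras contain no rotation. So the closure contains all boosts along all the axes, and these generate $\SO$.
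\end{proof}

We next look for chains that return to their initial axes. Let $\ell(y)$ be the greatest length of a positive word in $a,b$ equal to $T_y$, with $\ell(y)=-\infty$ if there is none. Concatenation gives $\ell(y+y')\ge\ell(y)+\ell(y')$. The set $S=\{y:\ell(y)\ge0\}$ is thus a semigroup of rational vectors, and it contains $2de_0$ because $a^{2d}=T_{2de_0}$. We will use the lattice
\begin{equation}
\Lambda=6d\,\mathbb Z^{1+d},\qquad S_\Lambda=S\cap\Lambda .
\end{equation}

Given $\gamma\in\Gamma$, take positive words $U,U'$ with Lorentz parts $\gamma,\gamma^{-1}$. Then $UU'=T_w$ with $w\in S$, and $UT_yU'=T_{w+\gamma y}$. Replacing $w$ by a positive multiple, we obtain $w_\gamma\in S_\Lambda$ such that
\begin{equation}\label{key}
\ell(w_\gamma+\gamma y)\ge\ell(y)\qquad\text{for all }y.
\end{equation}
In words, any trip can be repeated with Lorentz-transformed axes, at the price of a fixed extra displacement.

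By (\ref{key}) the group of differences $S-S$ is invariant under $\Gamma$. It contains $2de_0$ and $B_i(8de_0)=10de_0+6de_i$, and hence all of $\Lambda$. Write $\lambda\in\Lambda$ as $v-v'$ with $v,v'\in S$, and choose $k\ge1$ with $kv'\in\Lambda$. Then $\lambda=(v+(k-1)v')-kv'$ is a difference of elements of $S_\Lambda$. Therefore
\begin{equation}\label{generate}
S_\Lambda-S_\Lambda=\Lambda .
\end{equation}

In particular $G$ contains $T_\lambda$ for every $\lambda\in\Lambda$. We define the \emph{inertial frame} of an event $p$ as
\begin{equation}
\R_p=\{pT_\lambda:\lambda\in\Lambda\}.
\end{equation}
It is a lattice of events with parallel axes. The frames partition the network, and $G$ permutes them transitively. Let $r(p,q)$ be the least number of links, followed in either direction, that join $\R_p$ to $q$. We can now state the main result.

\begin{theorem}\label{main}
For each $d\ge2$ there is a constant $C$ with the following property. Let $p,q$ be any events of $\N$, with $y(p,q)=(t,\x)$ and $r=r(p,q)$, and put $\Delta=C\,(2^r+\log(2+|t|))$.
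\begin{enumerate}
\item[(i)] If $p\prec q$, then $t>|\x|$ and $L(p,q)\le\sqrt{t^2-|\x|^2}$.
\item[(ii)] If $t-|\x|\ge C\,2^r$, then $p\prec q$.
\item[(iii)] If $t-|\x|\ge\Delta$, then $L(p,q)\ge\sqrt{(t-\Delta)^2-|\x|^2}$.
\end{enumerate}
\end{theorem}

Within a frame $r=0$, and we will see that $r$ stays bounded between any two given frames. Part (i) follows from (\ref{chain}) and (\ref{upper}). The next two sections prove (ii) and (iii).

\section{The digital light cone}

A transformation $\gamma\in\Gamma$ need not preserve $\Lambda$. We first show that rounding to the lattice is always possible without shortening chains.

\begin{lemma}\label{round}
For each $\gamma\in\Gamma$ there is a constant $c_\gamma$ such that the conditions
\begin{equation}\label{rounding}
\|y-\gamma z\|\le c_\gamma,\qquad \ell(y)\ge\ell(z)
\end{equation}
can be solved (a) for $y\in\Lambda$, given any $z\in\Lambda$, and (b) for $z\in\Lambda$, given any $y\in\Lambda$.
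\end{lemma}

\begin{proof}
Choose an integer $N\ge1$ such that $N\gamma$ and $N\gamma^{-1}$ are integer matrices. The image of $S_\Lambda$ in the finite group $\Lambda/N\Lambda$ is a semigroup, hence a subgroup. By (\ref{generate}) it is the whole group. Fix a finite set $V\subset S_\Lambda$ meeting every class.

For (a), take $v\in V$ with $z+v\in N\Lambda$ and put $y=w_\gamma+\gamma(z+v)$. For (b), take $v\in V$ with $y-w_\gamma-v\in N\Lambda$ and put $z=\gamma^{-1}(y-w_\gamma-v)$. In both cases $y-\gamma z$ ranges over a finite set, and $\ell(y)\ge\ell(z)$ by (\ref{key}) and superadditivity.
\end{proof}

Trips well inside the cone are handled by a standard semigroup argument.

\begin{lemma}\label{slow}
There is $c_0$ such that every $y\in\Lambda$ with $|\x|\le0.9\,t$ and $t\ge c_0$ belongs to $S$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, the vector $w_\gamma+k\gamma e_0$ lies in $S_\Lambda$ for arbitrarily large $k$. By Lemma \ref{dense}, the velocities $\x/t$ of the nonzero elements of $S_\Lambda$ are dense in the unit ball. Choose $v_1,\dots,v_n\in S_\Lambda$ whose velocities have a convex hull containing the ball of radius $0.95$.

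Let $Z$ be the finite set of points of $\Lambda$ of the form $\sum_i\theta_iv_i$ with $0\le\theta_i<1$. By (\ref{generate}), each $z\in Z$ is a difference $z'-z''$ of elements of $S_\Lambda$. With $v_0=\sum_{z\in Z}z''$ we have $v_0+Z\subset S_\Lambda$.

If $t$ is large, $y-v_0$ is future directed with speed at most $0.95$, so it is a nonnegative combination of the $v_i$. Taking integer parts of the coefficients gives $y=(v_0+z)+\sum_in_iv_i$, with $z\in Z$ and integers $n_i\ge0$. Hence $y\in S$.
\end{proof}

We now reach the boundary of the cone. A fast trip, viewed from a frame moving along with it, is shorter and has a larger lag. The gain in lag absorbs the rounding error, so the errors of successive boosts do not accumulate.

\begin{proposition}\label{cone}
There is $C_0$ such that every $y\in\Lambda$ with $\delta(y)\ge C_0$ belongs to $S$.
\end{proposition}

\begin{proof}
If $y\in K\setminus\{0\}$ and $|\x|\ge0.9\,t$, then $\tau(y)\le\|y\|/\sqrt{19}<\|y\|/4$. Hence some boost reduces the norm of $y$ below $\|y\|/4$. By Lemma \ref{dense} and compactness of the set of these directions, there is a finite set $\Sigma\subset\Gamma$ such that each such $y$ has a $\gamma\in\Sigma$ with $\|\gamma^{-1}y\|<\|y\|/4$. Put
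\[
c_1=\max_{\gamma\in\Sigma}c_\gamma,\qquad
C_0=c_0+10c_1+4c_1\max_{\gamma\in\Sigma}\|\gamma\|.
\]

Suppose that $y$ is a counterexample of least norm. By Lemma \ref{slow}, $|\x|>0.9\,t$. Take $\gamma\in\Sigma$ as above, and take $z$ from Lemma \ref{round}(b). Since $\|y\|\ge\delta(y)\ge C_0$, we have
\[
\delta(\gamma z)\ge0.9\,\delta(y),\quad
\|\gamma z\|\ge0.9\,\|y\|,\quad
\|z\|\le\tfrac12\|y\|.
\]
Thus $z\in K$, and the invariance of $\tau$ gives
\begin{equation}
\delta(z)=\frac{\delta(\gamma z)\,\|\gamma z\|}{\|z\|}\ge1.62\,\delta(y)\ge C_0 .
\end{equation}
By minimality $z\in S$. Then $\ell(y)\ge\ell(z)\ge0$, a contradiction.
\end{proof}

\section{The digital proper time}

A long chain must spend almost all its links at almost the right velocity. We need to know how quickly that velocity can be reached. We use the following result, which is Corollary G of the arXiv version of Ref.~\cite{BISG}, with trivial closed subgroup.

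\emph{Let $\mathcal G$ be a connected simple Lie group. Let $\Gamma_0$ be a dense subgroup whose adjoint matrices have algebraic entries in some basis. Let $\Omega\subset\mathcal G$ be measurable, with compact closure and nonempty interior. Then there are a finite set $\Phi\subset\Gamma_0$ and $\kappa>0$ such that, in Haar measure,
\begin{equation}\label{expand}
|\Phi U\cap\Omega|\ge(1+\kappa)|U|
\end{equation}
for every measurable $U\subset\Omega$ with $|U|\le|\Omega|/2$.}

The theorem applies to $\mathcal G=\SO$, by Lemma \ref{dense} and because our matrices are rational. We take $\Omega=\{\Theta\in\SO:\|\Theta\|<4\}$, and enlarge $\Phi$ so that it is symmetric and contains $1$. Expansion gives short words, as it does for quantum gates \cite{HRC}. Here it also keeps every intermediate boost bounded, which matters because a link made at a large boost takes a long coordinate time.

\begin{lemma}\label{steer}
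Let $\Theta\in\SO$ with $\|\Theta\|\le2$, and let $0<\varepsilon\le1/2$. There are $f_1,\dots,f_k\in\Phi$ with $k\le c\log(1/\varepsilon)$ such that
\[
\|f_1\cdots f_k-\Theta\|\le8\varepsilon,\qquad
\|f_1\cdots f_i\|\le16\quad(i\le k).
\]
\end{lemma}

\begin{proof}
Let $W=\{g\in\SO:\|g-1\|<\varepsilon\}$. The sets $W$ and $\Theta W$ lie in $\Omega$ and have measure at least $c\,\varepsilon^{d(d+1)/2}$. Apply $U\mapsto\Phi U\cap\Omega$ repeatedly to each of them. By (\ref{expand}), after $O(\log(1/\varepsilon))$ steps both occupy more than half of $\Omega$, so they meet.

This gives $g_0,\dots,g_k\in\Omega$ with $g_0\in W$, $g_k\in\Theta W$ and $g_ig_{i-1}^{-1}\in\Phi$. Put $f_i=g_{k-i+1}g_{k-i}^{-1}$. Then $f_1\cdots f_i=g_kg_{k-i}^{-1}$ has norm at most $16$, and $\|g_kg_0^{-1}-\Theta\|\le8\varepsilon$.
\end{proof}

\begin{proposition}\label{time}
There is $C_1$ such that, if $y\in\Lambda$ and $\delta(y)\ge\Delta_1:=C_1\log(2+\|y\|)$, then $\ell(y)\ge\tau(y-\Delta_1e_0)$.
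\end{proposition}

\begin{proof}
Put $u=y-\frac12\Delta_1e_0$. By (\ref{tau}), $\tau(u)\ge\tau(y-\Delta_1e_0)+\frac12\Delta_1$. Let $m$ be the largest multiple of $6d$ not exceeding $\tau(u)-c_B$, where $c_B$ comes from Lemma \ref{round}. If $C_1$ is large, then $m\ge\tau(y-\Delta_1e_0)$.

Choose the integer $j\ge0$ with $2^j\le\|u\|/\tau(u)<2^{j+1}$. Then
\[
u=\tau(u)\,\Theta B^je_0,
\]
where $\Theta$ is a boost of Doppler factor less than $2$ followed by a rotation. We build a trip of at least $m$ links that ends a little before $y$.

Start from $z_0=me_0$, for which $\ell(z_0)\ge m$, and apply Lemma \ref{round}(a) $j$ times with $\gamma=B$. We obtain $z_j\in\Lambda$ with $\ell(z_j)\ge m$ and
\[
z_j\le mB^je_0+c_B\sum_{i=0}^{j-1}B^ie_0 .
\]
In the coordinates $(t+x_1,t-x_1)$ we have $B^ie_0=(2^i,2^{-i})$, so $\sum_{i<j}B^ie_0\le B^je_0+2e_0$. Hence
\begin{equation}\label{zj}
z_j\le\tau(u)B^je_0+2c_Be_0 .
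\end{equation}

Next take $f_1,\dots,f_k$ from Lemma \ref{steer} with $\varepsilon=1/(2+\|y\|)$, and put $\Theta'=f_1\cdots f_k$. Apply Lemma \ref{round}(a) to $z_j$ with $f_k,\dots,f_1$ in turn. The result is $y'\in\Lambda$ with $\ell(y')\ge m$ and
\[
y'=\Theta'z_j+\sum_{i=1}^kf_1\cdots f_{i-1}\,\xi_i,\qquad
\|\xi_i\|\le\max_{f\in\Phi}c_f .
\]
The sum has norm at most $ck$. Moreover $\|\tau(u)B^je_0\|\le\|y\|$, so $\tau(u)\Theta'B^je_0$ is within distance $8$ of $u$. With (\ref{zj}) this gives
\[
y'\le u+c_2\log(2+\|y\|)\,e_0,
\]
where $c_2$ does not depend on $C_1$.

For large $C_1$ we conclude that $\delta(y-y')\ge C_0$. Proposition \ref{cone} gives $y-y'\in S$, and therefore $\ell(y)\ge\ell(y')\ge m$.
\end{proof}

It remains to pass from one frame to the whole network.

\begin{lemma}\label{transfer}
If $h$ is a product of $r$ letters from $\{a^{\pm1},b^{\pm1}\}$, there is $\mu\in\Lambda$ with $\|\mu\|\le c\,2^r$ such that $T_\mu h$ is a positive word.
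\end{lemma}

\begin{proof}
Each single letter $g$ has a $\nu_g\in\Lambda$ for which $T_{\nu_g}g$ is positive. For $a$ and $b$ take $\nu_g=0$. For $a^{-1}$ use $T_{6de_0}=a^{6d}$. For $b^{-1}$ note that $(a^db)^2$ is a rational translation, so one of its positive powers is a translation by an element of $\Lambda$.

Now let $h=gh'$, where $g$ has Lorentz part $\sigma$ and $T_{\mu'}h'$ is positive. As in Lemma \ref{round}, choose $v$ in a fixed finite subset of $S_\Lambda$ with $\mu'+v\in4\Lambda$. Then
\[
(T_{\nu_g}g)\,T_v\,(T_{\mu'}h')=T_\mu h,\qquad \mu=\nu_g+\sigma(\mu'+v),
\]
is positive. Since $4\sigma$ is an integer matrix, $\mu\in\Lambda$. Since $\|\sigma\|\le2$, we have $\|\mu\|\le2\|\mu'\|+c$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Write $p^{-1}q=T_\lambda h$, with $\lambda\in\Lambda$ and $h$ a product of $r$ letters. Take $\mu$ from Lemma \ref{transfer} and put $\lambda'=\lambda-\mu$. Then $p^{-1}q=T_{\lambda'}(T_\mu h)$, so $L(p,q)\ge\ell(\lambda')$. The translation part of $h$ has norm at most $2^{r+1}$. Hence $y=y(p,q)$ satisfies $\|y-\lambda'\|\le c\,2^r$.

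For large $C$, the hypothesis of (ii) gives $\delta(\lambda')\ge C_0$, and Proposition \ref{cone} applies. The hypothesis of (iii) gives $\|\lambda'\|\le3t$ and
\[
\lambda'-C_1\log(2+\|\lambda'\|)\,e_0\ \ge\ y-\Delta e_0\ \ge\ 0 .
\]
Proposition \ref{time} then yields $\ell(\lambda')\ge\tau(y-\Delta e_0)$.
\end{proof}

\section{The digital Lorentz transformations}

We now let observers measure the coordinates by counting. Note first that $r$ is bounded between any two given frames. Indeed, let $h=p^{-1}q$ have Lorentz part $\gamma$, with $N\gamma$ an integer matrix. For $\lambda\in N\Lambda$ we have $hT_\lambda=T_{\gamma\lambda}h$ with $\gamma\lambda\in\Lambda$. So $r(pT_{\lambda'},qT_\lambda)$ depends only on the class of $\lambda$ in $\Lambda/N\Lambda$. In this section the constants in $O(1)$ may depend on the frames involved, but not on the events within them.

The \emph{clock} through $p$ is the chain $pa^k$, $k\in\mathbb Z$. It meets at most $6d$ frames. Signals are classical, and every event forwards what it receives on both outputs. Let $t_-$ be the last tick from which a signal can reach an event $q$, and $t_+$ the first tick at which the echo can arrive. This is the protocol of Ref.~\cite{DT}; see also \cite{KB}. We claim that, with $y=y(p,q)=(t,\x)$,
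\begin{equation}\label{radar}
t_\pm=t\pm|\x|+O(1).
\end{equation}

For the outgoing signal, $y(pa^k,q)=A^{-k}(y-ke_0)$ has lag $t-k-|\x|$. By Theorem \ref{main}, a signal requires $k\le t-|\x|$, and one exists once $k$ is smaller than this by a constant. For the echo, $y(q,pa^k)=\gamma^{-1}(ke_0-y)$, where $\gamma$ is the Lorentz part of $p^{-1}q$. By (\ref{tau}), $\delta(\gamma^{-1}z)\ge\delta(z)/\|\gamma\|$ for $z\in K$. So an echo requires $k\ge t+|\x|$, and one exists once $k$ is larger than this by a constant. This proves (\ref{radar}).

The counted time and distance are therefore
\begin{align}
\hat t&=\tfrac12(t_++t_-)=t+O(1),\\
\hat s&=\tfrac12(t_+-t_-)=\sqrt{x_1^2+\dots+x_d^2}+O(1).
\end{align}
In particular, for a square of clocks of side $D$ in one frame, the diagonal measures $\sqrt2\,D+O(1)$. Weyl's discrepancy is replaced by a bounded number of ticks.

To measure Cartesian coordinates, the observer uses $d$ further clocks through the events $pT_{De_i}$, where $D\ge|\x|$ is a positive multiple of $6d$. They lie in the same frames as the first clock, and they give distances $\hat s_i=|\x-De_i|+O(1)$. Hence, uniformly in $D$,
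\begin{equation}
\hat x_i=\frac{\hat s^2-\hat s_i^2+D^2}{2D}=x_i+O(1).
\end{equation}

Consider now two observers at $p_1$ and $p_2$, with $p_1^{-1}p_2=(y_{12},\gamma_{12})$. The group law gives $y(p_1,q)=y_{12}+\gamma_{12}\,y(p_2,q)$ exactly. Their counted coordinates $\hat y=(\hat t,\hat{\x})$ thus obey
\begin{equation}\label{lorentz}
\hat y_1=y_{12}+\gamma_{12}\,\hat y_2+O(1).
\end{equation}
These are the digital Lorentz transformations in $d+1$ dimensions. The matrices $\gamma_{12}$ have dyadic rational entries, and by Lemma \ref{dense} they approximate every boost and every rotation.

Clearing denominators gives the integer form of Ref.~\cite{DT}. For example, $4B$ acts on the $(t,x_1)$ plane as the digital boost of that paper with $\alpha=8$, $\beta=2$ and $\chi=4$. There $\chi$ rescales the readings of the clocks. Here it is only a denominator. By (\ref{lorentz}), $n$ ticks of a clock moving at speed $v$ take a counted time $n/\sqrt{1-v^2}+O(1)$, which is the usual time dilation.

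Volumes can be counted as well. By Theorem \ref{main}, the events of $\R_p$ between $p$ and $pT_y$, for $y\in\Lambda$, are the lattice points of the causal diamond, apart from a boundary layer of bounded thickness. At any fixed speed less than $1$, their number is $(6d)^{-d-1}$ times the volume of the diamond, with relative error $O(1/t)$.

The order $\prec$ and the lengths $L$ depend only on the bare graph, but we used the link types $a,b$ to name clocks and frames. The types can be written into the topology by allowing valence three. Replace each event $p$ by two events $(p,\epsilon)$, $\epsilon=0,1$. Link $(p,\epsilon)$ to $(pa,0)$, $(pa,1)$ and $(pb,\epsilon)$. This network is homogeneous. Two successors of an event have a second common predecessor exactly when both are of type $a$, because $ab^{-1}\ne ba^{-1}$. A chain containing an $a$-link lifts between any values of $\epsilon$. Since we can always begin with $a^{6d}$, Theorem \ref{main} still holds, with a larger $C$ and with $y,r$ computed in $\N$.

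\section{The precision and the price of the construction}

Neither error term in Theorem \ref{main} can be improved for $\N$.

For the term $2^r$, take $p=1$ and $q=T_\lambda b^r$ with $r\ge1$. The Lorentz part of $q$ has norm $2^r$, so $r(p,q)=r$. The two links entering $q$ have vectors $B^re_0$ and $B^{r-1}e_0$. Hence $p\prec q$ forces $t+x_1\ge2^{r-1}$. We can choose $\lambda$ so that $\x$ points along $-e_1$ and $2^{r-1}-6d\le t+x_1<2^{r-1}$. Then $q$ has lag at least $2^{r-1}-6d$ and is not in the future of $p$. The quantity $2^r$ is the counterpart of the event thickness of Ref.~\cite{DT}.

For the logarithm, let $E$ be the maximum of $\tau(y)-\ell(y)$ over $y\in\Lambda$ with $T\le t\le2T$ and $|\x|\le t/2$. Theorem \ref{main} gives $E=O(\log T)$. We show that $E\ge c\log T$ for large $T$, and we may assume $E\le\log T$.

Take such a $y$, put $w=y/\tau(y)$, and let $u_0,\dots,u_{m-1}$ be the unit vectors of a longest chain in (\ref{chain}). Then $m\ge T/2$ and
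\begin{equation}\label{loss}
\sum_i\bigl(\ip w{u_i}-1\bigr)=\tau(y)-m\le E .
\end{equation}
Here $\ip w{u_i}$ is the hyperbolic cosine of the distance between $w$ and $u_i$ in velocity space. A $b$-link puts the next vector at distance $\log2$ from its own. One of the two then contributes at least $\cosh(\frac12\log2)-1>1/20$ to (\ref{loss}). So at most $40E$ links before the last are of type $b$, and all the $u_i$ belong to a set of at most $(2d)^{40E+1}$ vectors that does not depend on $y$.

By (\ref{loss}), some $u_i$ is within distance $2\sqrt{E/T}$ of $w$. As $y$ varies, the vectors $w$ are $O(1/T)$-dense in a fixed ball of velocity space. That ball is thus covered by $(2d)^{40E+1}$ balls of radius $T^{-1/3}$. Comparing volumes gives $E\ge c\log T$.

We turn to the price. Call a homogeneous network \emph{covariant} if it has a transitive group of automorphisms, a homomorphism $\pi$ from this group to the orthochronous Poincar\'e group, and a position map $X$ with $X(gq)=\pi(g)X(q)$. Fix an event $o$ with $X(o)=0$. Say that \emph{chains measure proper time} if, for every future timelike $y$, there are events $q_k\succ o$ with
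\begin{equation}\label{measure}
X(q_k)/k\to y,\qquad L(o,q_k)/k\to\tau(y).
\end{equation}
The network $\N$ has both properties.

\begin{theorem}\label{growth}
In a covariant homogeneous network of finite valence whose chains measure proper time, the number of events within $n$ links of $o$ grows exponentially with $n$.
\end{theorem}

\begin{proof}
Choose automorphisms $s_1,\dots,s_\nu$ taking $o$ to its successors, and let $H$ be generated by the $\pi(s_i)$. Every chain from $o$ has the form $o,\ s_{i_1}o,\ s_{i_1}s_{i_2}o,\dots$. Its positions lie in the orbit $H0$. Its link vectors are images of the finitely many $X(s_io)$ under Lorentz parts of elements of $H$.

A group of orthochronous Lorentz transformations either fixes a nonzero vector $n_0\in K$ or contains an element with a real eigenvalue greater than $1$ \cite{DSU}. In the first case $\ip{n_0}{v}\le M$ for some $M$ and all link vectors $v$. Then (\ref{measure}) gives $\ip{n_0}y\le M\tau(y)$ for all future timelike $y$. This fails as $y$ approaches a null vector not parallel to $n_0$. So some $h\in H$ has a Lorentz part with an eigenvalue $\omega>1$.

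By (\ref{measure}), the orbit $H0$ contains $d+2$ affinely independent points, and an element of $H$ is determined by their images. Thus subexponential growth of the network would imply subexponential growth of $H$. A finitely generated linear group of subexponential growth is virtually nilpotent \cite{growth}. So $H$ would have a subgroup $H_0$ of finite index with connected nilpotent Zariski closure. In such a closure, semisimple elements are central \cite{Borel}. Passing to a power, we may assume $h\in H_0$.

On the space of affine functions, $h$ has the simple eigenvalues $\omega^{\pm1}$. The gradients of the eigenfunctions $\varphi_\pm$ are independent null vectors $n_\pm$. Each element of $H_0$ commutes with the semisimple part of $h$, so it rescales $\varphi_+$ and $\varphi_-$. The two factors are reciprocal, because $\ip{n_+}{n_-}\ne0$ is Lorentz invariant. Therefore $\varphi_+\varphi_-$ takes finitely many values on $H0$. But (\ref{measure}) gives
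\[
k^{-2}(\varphi_+\varphi_-)(X(q_k))\to\ip{n_+}y\ip{n_-}y\ne0,
\]
a contradiction.
\end{proof}

Infinite density is forced too, as soon as the network has inertial frames. Suppose that $\pi$ maps a group of automorphisms isomorphically onto a full lattice of translations. If bounded regions contained finitely many events, this group would have finitely many orbits, and the network would be periodic. Fritz's argument then applies. A chain splits into simple cycles of the finite quotient and a bounded remainder, so its displacement stays within a bounded distance of the polyhedral cone spanned by those cycles. Each cycle can be repeated indefinitely, so this cone consists of attainable directions. For $d\ge2$ the attainable directions therefore cannot form a round cone.

\section{Conclusions and discussion}

We have extended the emergence of space-time from a homogeneous causal network to every space dimension, with classical signals only. The network has two inputs and two outputs per event. Its light cone is round up to a bounded delay between any two frames. Its observers obtain Euclidean distances and Lorentz transformations by counting ticks. Its longest chains measure proper time, a property that the square lattice lacks even in $1+1$ dimensions, since there all chains between two events have the same length.

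The conclusion that isotropy requires quantum superposition holds for periodic networks, but it does not follow from homogeneity. What must be given up is a finite number of events per unit volume. Each frame of $\N$ has finite density, but there are infinitely many frames, and the delay between two of them grows with their separation in the graph. For this reason the construction is consistent with the no-go theorems of Refs.~\cite{Fritz,BHS,Hoss}. For the same reason it does not address the approximation of the plane by graphs of finite density \cite{BI,PT}.

Our results are kinematical, and we have not estimated the constant $C$. We have shown that the logarithmic error is exact for $\N$, but not that it is the least possible among all homogeneous networks. It also remains to be seen which field equations, classical or quantum, can be run on $\N$ so that the many frames describe a single field on Minkowski space.

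\end{document}
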